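\documentclass[aps,prx,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\tr}{{\rm Tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eqdef}{\coloneqq}
\newcommand{\p}{\mathbf{p}}

\begin{document}

\title{Sharp Position-Based Decoding: A Quantum Dependence Testing Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper shows that the dependence testing bound of Polyanskiy, Poor and Verd\'u holds for quantum states with its classical constant. For $n\geq4$ positions, position-based decoding succeeds with probability at least $\tr(\rho^{RA}-\frac{n-1}{2}\rho^R\otimes\sigma^A)_+$. The earlier quantum bound of this form has $n-1$ in place of $\frac{n-1}{2}$, and the new coefficient is optimal. The information spectrum and hypothesis testing lower bounds on one-shot classical communication thereby gain one bit, with or without entanglement assistance. A second result strengthens the bound based on Gour's induced collision divergence by keeping two positions instead of one. The resulting error bound is never weaker, and is strictly stronger for every classical-quantum ensemble whose states are not all equal. Both results use independence beyond pairwise marginals: for general pairwise index-symmetric states, we show that the collision bound is exactly tight.
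\end{abstract}

\maketitle

\section{Introduction}

Many achievability proofs in quantum information theory reduce to one question: which of $n$ registers is correlated with a given system? This task is known as position-based decoding~\cite{AJW}. It contains random coding over classical-quantum channels as a special case and underlies one-shot entanglement-assisted communication. A better decoder therefore yields better codes in both settings.

The original analyses used the Hayashi--Nagaoka inequality~\cite{HN}. Beigi and Gohari~\cite{BG}, building on~\cite{YAG}, bounded the success probability of the pretty good measurement (PGM) by a collision quantity. Cheng~\cite{Cheng} obtained the closed-form bound $\tr(\rho-(n-1)\rho^R\otimes\sigma)_+$. Gour~\cite{Gour} introduced the induced divergence, which turns the collision bound into a lower bound on the distillable communication that implies Cheng's. Later work gave sharp R\'enyi estimates of the collision bound~\cite{Gour2}, Gallager-type error exponents~\cite{CL}, simultaneous decoders~\cite{Wilde}, and a sharp reduction to binary tests~\cite{LL}.

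For commuting states, Cheng's bound falls short of the dependence testing bound~\cite[Theorem 17]{PPV}, which has the coefficient $\frac{n-1}{2}$. The classical decoder tests the candidates in order and stops at the first success, so on average only half of the wrong candidates can interfere. Quantum tests disturb one another, and to our knowledge no coefficient below $n-1$ has been established for general states.

Here we prove the bound with coefficient $\frac{n-1}{2}$ for every $n\neq3$. For $n=3$ we obtain $1.015$ instead of $1$. The decoder is an explicit rational function of the Helstrom tests of the individual positions. Its analysis rests on two operator inequalities whose off-diagonal terms cancel because each Helstrom test commutes with the operator that defines it.

Even classically, the dependence testing bound and the collision bound are incomparable. We therefore also improve the collision bound itself, for all states. Together, the two results give an error bound strictly below the one behind Theorem~1 of~\cite{Gour} for every nontrivial ensemble.

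Section~II fixes notation and recalls the known bounds. Section~III presents the two operator inequalities, and Section~IV derives the decoding theorems. Section~V treats classical communication and proves optimality of the constant. Section~VI lists open questions. The two longer proofs are in the appendices.

\section{Preliminaries}

\subsection{Notations}

Hilbert spaces are finite dimensional, logarithms are in base two, and $[n]\eqdef\{1,\ldots,n\}$. We write $H_+$ for the positive part of a Hermitian operator, and $T^\perp\eqdef I-T$ for an orthogonal projection $T$. Inverses are taken on the support.

Given states $\rho^{RA}$ and $\sigma^A$, define on $RA^n=RA_1\cdots A_n$ the states
\begin{equation}\label{tau}
\tau_x\eqdef\rho^{RA_x}\otimes\bigotimes_{y\neq x}\sigma^{A_y}\;,\qquad
\omega\eqdef\rho^R\otimes\bigotimes_{y\in[n]}\sigma^{A_y}\;.
\end{equation}
Position-based decoding is the task of discriminating $\tau_1,\ldots,\tau_n$.

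\subsection{The Induced and Information Spectrum Divergences}

Let $Q_2(\rho\|\eta)\eqdef\tr[\rho\,\eta^{-1/2}\rho\,\eta^{-1/2}]$. The induced collision divergence~\cite{Gour} and the information spectrum divergence~\cite{DL} are
\begin{align}
\mathring{D}_2^\eps(\rho\|\sigma)&\eqdef\log\sup\{t>0:\;Q_2(\rho\|\rho+t\sigma)\geq1-\eps\}\;,\\
\underline{D}_s^\eps(\rho\|\sigma)&\eqdef\log\sup\{t>0:\;\tr(\rho-t\sigma)_+\geq1-\eps\}\;.
\end{align}
The latter is also written $\tilde D_{\max}^{1-\eps}$ in~\cite{Gour}. The hypothesis testing divergence $D_H^\delta(\rho\|\sigma)$ is minus the logarithm of the least $\tr[\sigma\Lambda]$ over effects with $\tr[\rho\Lambda]\geq1-\delta$. Inserting the optimal effect gives $\tr(\rho-t\sigma)_+\geq1-\delta-t2^{-D_H^\delta(\rho\|\sigma)}$, so that
\begin{equation}\label{dh}
\underline{D}_s^\eps(\rho\|\sigma)\geq D_H^\delta(\rho\|\sigma)+\log(\eps-\delta)\qquad\forall\;\delta\in[0,\eps)\;.
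\end{equation}

The enhanced position-based decoding lemma of~\cite{Gour} comes from the fact that the PGM for~\eqref{tau} succeeds with probability at least
\begin{equation}\label{q1}
q_1\eqdef Q_2\big(\rho^{RA}\big\|\rho^{RA}+(n-1)\rho^R\otimes\sigma^A\big)\geq\tr\big(\rho^{RA}-(n-1)\rho^R\otimes\sigma^A\big)_+\;.
\end{equation}

\section{Two Operator Inequalities}

Define for $z\geq0$
\begin{equation}\label{f}
f(z)\eqdef\frac{z+5}{4(2z+1)}=\frac18+\frac{9}{16}\cdot\frac1{z+\frac12}\;,\qquad\varphi(z)\eqdef zf(z)\;.
\end{equation}
Observe that $\varphi(0)=0$ and $\varphi(1)=\frac12$. Let $T_1,\ldots,T_n$ be arbitrary orthogonal projections on a common space, and set
\begin{equation}
S\eqdef\sum_{x\in[n]}T_x\;,\qquad S_x\eqdef S-T_x\;,\qquad
O_x\eqdef T_xf(S)T_x^\perp+T_x^\perp f(S)T_x\;.
\end{equation}
The operator $\varphi(S_x)$ measures the interference on test $x$, and charges $\frac12$ for a single competitor. The operator $O_x$ vanishes when the projections commute. The first inequality constructs a decoder.

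Let $\kappa\in[0,1]$. Then:
\begin{lemma}\label{decoder}
There is a POVM $\{\Lambda_x\}_{x\in[n]}$ such that for all $x\in[n]$
\begin{equation}\label{dec}
\Lambda_x\geq T_x+\kappa O_x-\varphi(S_x)\;.
\end{equation}
Moreover, $\Lambda_x$ is a fixed function of $T_x$ and $S$.
\end{lemma}

The proof is given in Appendix~\ref{A}. The second inequality bounds the total interference. It is in the spirit of the leave-one-out identities of the Stein--Chen method~\cite{Chen}.

Let $n\geq2$, and set
\begin{equation}\label{gamma}
\gamma_n\eqdef\frac{n-1}{2}\quad\text{for }n\neq3\;,\qquad\gamma_3\eqdef1.015\;.
\end{equation}
Then:
\begin{lemma}\label{total}
There is $\kappa\in[0,1]$, depending only on $n$, such that
\begin{equation}\label{tot}
\sum_{x\in[n]}\varphi(S_x)\leq\gamma_n\sum_{x\in[n]}(T_x+\kappa O_x)\;.
\end{equation}
\end{lemma}

\begin{proof}
For $n=2$ each $S_x$ is a projection, so $\varphi(S_x)=S_x/2$ and we can take $\kappa=0$.

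For $n\geq3$, set $a\eqdef\frac9{16}$, $\Gamma\eqdef(S+\frac12)^{-1}$, $W_x\eqdef T_x\Gamma T_x$ and $M_x\eqdef T_x-W_x$. Since $S\geq T_x$, we have $\Gamma\leq(T_x+\frac12)^{-1}$ and hence $W_x\leq\frac23T_x$. In particular, $M_x$ is positive definite on the range of $T_x$. The Woodbury identity gives $(S_x+\frac12)^{-1}=\Gamma+\Gamma M_x^{-1}\Gamma$. As $\varphi(z)=\frac z8+a-\frac a2(z+\frac12)^{-1}$, it follows that
\begin{equation}
\varphi(S_x)=\varphi(S)-\frac18T_x-\frac a2\,\Gamma M_x^{-1}\Gamma\;.
\end{equation}
For real $c$, expanding $(T_x\Gamma-2cM_x)^\dagger M_x^{-1}(T_x\Gamma-2cM_x)\geq0$ yields
\begin{equation}
\Gamma M_x^{-1}\Gamma\geq2c\,(T_x\Gamma+\Gamma T_x)-4c^2M_x\;.
\end{equation}
Next, $a(T_x\Gamma+\Gamma T_x)=2aW_x+O_x$, and therefore
\begin{equation}
\varphi(S)=\frac18S+aS\Gamma=\sum_x\Big(\frac18T_x+aW_x+\frac12O_x\Big)\;.
\end{equation}
Combining these relations and summing over $x$ gives
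\begin{equation}
\sum_x\varphi(S_x)\leq\sum_x\left[\Big(\frac{n-1}{8}+2ac^2\Big)T_x+a(n-2c-2c^2)W_x+\frac{n-2c}{2}O_x\right].
\end{equation}
If $n\geq2c+2c^2$, we may replace $W_x$ by $\frac23T_x$ and obtain
\begin{equation}
\sum_x\varphi(S_x)\leq\sum_x\left[\Big(\frac{n-1}{2}+\frac38(1-c)^2\Big)T_x+\frac{n-2c}{2}O_x\right].
\end{equation}
For $n\geq4$ take $c=1$, which gives $\kappa=\frac{n-2}{n-1}$. For $n=3$ take $c=\frac45$, which gives $\gamma_3=1.015$ and $\kappa=0.7/1.015$.
\end{proof}

\section{Sharp Position-Based Decoding}

\subsection{The Dependence Testing Bound}

Let $n\geq2$, let $\tau_x$ be as in~\eqref{tau}, and let $\gamma_n$ be as in~\eqref{gamma}. Then:
\begin{theorem}\label{DT}
There is a POVM $\{\Lambda_x\}_{x\in[n]}$ on $RA^n$ such that for all $x\in[n]$
\begin{equation}\label{dt}
\tr[\tau_x\Lambda_x]\geq\tr\big(\rho^{RA}-\gamma_n\,\rho^R\otimes\sigma^A\big)_+\;.
\end{equation}
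For $n\neq3$, the constant $\gamma_n$ cannot be replaced by a smaller one.
\end{theorem}

\begin{proof}
Let $T_x$ be the projection onto the positive eigenspace of $\rho^{RA_x}-\gamma_n\rho^R\otimes\sigma^{A_x}$, extended by the identity on the other registers. Take $\kappa$ from Lemma~\ref{total} and the corresponding POVM from Lemma~\ref{decoder}.

The operator $\varphi(S_x)$ acts trivially on $A_x$, and $\tr_{A_x}\tau_x=\tr_{A_x}\omega$. Hence $\tr[\tau_x\varphi(S_x)]=\tr[\omega\varphi(S_x)]$. Applying~\eqref{dec} and then~\eqref{tot},
\begin{align}
\sum_x\tr[\tau_x\Lambda_x]&\geq\sum_x\tr[\tau_x(T_x+\kappa O_x)]-\sum_x\tr[\omega\varphi(S_x)]\nonumber\\
&\geq\sum_x\tr\big[(\tau_x-\gamma_n\omega)(T_x+\kappa O_x)\big]\;.
\end{align}
The operator
\begin{equation}
\tau_x-\gamma_n\omega=\big(\rho^{RA_x}-\gamma_n\rho^R\otimes\sigma^{A_x}\big)\otimes\bigotimes_{y\neq x}\sigma^{A_y}
\end{equation}
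commutes with $T_x$. Its trace against $O_x$ is therefore zero, while its trace against $T_x$ is the right-hand side of~\eqref{dt}. The construction is covariant under permutations of $A_1,\ldots,A_n$, so $\tr[\tau_x\Lambda_x]$ does not depend on $x$. This proves~\eqref{dt}. Optimality is shown in Section~\ref{opt}.
\end{proof}

\subsection{Beyond the Induced Collision Divergence}

Let $\eta\eqdef\sum_x\tau_x$, and for $k\in[n]$ consider the marginals on $RA^k=RA_1\cdots A_k$:
\begin{equation}
q_k\eqdef Q_2\big(\tau_1^{RA^k}\big\|\eta^{RA^k}\big)\;.
\end{equation}
Thus $q_n$ is the success probability of the PGM, and $q_1$ is the bound~\eqref{q1}. The number $q_2$ involves only three registers, with $\tau_1^{RA^2}=\rho^{RA_1}\otimes\sigma^{A_2}$ and
\begin{equation}
\eta^{RA^2}=\rho^{RA_1}\otimes\sigma^{A_2}+\rho^{RA_2}\otimes\sigma^{A_1}+(n-2)\rho^R\otimes\sigma^{A_1}\otimes\sigma^{A_2}\;.
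\end{equation}
Data processing gives $q_2\geq q_1$. The next theorem says that this gain is collected $n-1$ times, once for each competing position.

Let $n\geq2$, and define $r_n$ by
\begin{equation}\label{r}
\frac1{r_n}\eqdef\frac1{q_1}-(n-1)\Big(\frac1{q_1}-\frac1{q_2}\Big)\;.
\end{equation}
Then:
\begin{theorem}\label{two}
The right-hand side of~\eqref{r} is positive, and $q_n\geq r_n\geq q_1$. If $A$ is classical, $\sigma^A=\rho^A$, and $\rho^{RA}$ is not a product state, then $r_n>q_1$.
\end{theorem}

The proof is given in Appendix~\ref{B}.

\subsection{Pairwise Index-Symmetric States}

The lemma of~\cite{Gour} applies to every \emph{pairwise index-symmetric} family. This means that the marginal of $\tau_x$ on $RA_y$ is a fixed state $\rho^{RA}$ for $y=x$ and a fixed state $\sigma^{RA}$ for $y\neq x$. The guarantee is then $Q_2(\rho\|\rho+(n-1)\sigma)$. In that generality no improvement is possible, as the regular simplex shows. The same ensemble is the extremal example in~\cite{LL}.

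Let $n\geq3$. Then:
\begin{lemma}
There is a pairwise index-symmetric family whose optimal average success probability equals $Q_2(\rho\|\rho+(n-1)\sigma)$ and is strictly smaller than $\tr(\rho-\frac{n-1}{2}\sigma)_+$.
\end{lemma}

\begin{proof}
Let $|R|=n-1$ and $|A|=n$, and choose pure states $\psi_1,\ldots,\psi_n$ on $R$ with $\sum_b\psi_b=\frac n{n-1}I$. For a permutation $\pi$ of $[n]$, write $|\pi\rangle\eqdef|\pi(1)\cdots\pi(n)\rangle^{A^n}$, and set $\tau_x\eqdef\frac1{n!}\sum_\pi\psi_{\pi(x)}\otimes|\pi\rangle\langle\pi|$. The two marginals are
\begin{equation}
\rho=\frac1n\sum_b\psi_b\otimes|b\rangle\langle b|\;,\qquad
\sigma=\frac1{n(n-1)}\sum_b\Big(\frac n{n-1}I-\psi_b\Big)\otimes|b\rangle\langle b|\;.
\end{equation}
Every $\tau_x$ is bounded by $I^R\otimes\frac1{n!}\sum_\pi|\pi\rangle\langle\pi|$, which has trace $n-1$. So the average success probability is at most $1-\frac1n$. On the other hand, $\rho+(n-1)\sigma=I/(n-1)$, which gives $Q_2(\rho\|\rho+(n-1)\sigma)=1-\frac1n$, a value achievable by~\cite{Gour}. Finally, $\tr(\rho-\frac{n-1}{2}\sigma)_+=1-\frac1{2(n-1)}>1-\frac1n$.
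\end{proof}

\section{Classical Communication over a Quantum Channel}

\subsection{Distillation Rate}

Let $\mathcal N$ be a classical-quantum channel $x\mapsto\sigma_x^B$. Denote by ${\rm Err}(m)$ the least average error probability of a code with $m$ messages; this is the conversion distance $T_c$ of~\cite{Gour}. The distillable communication is ${\rm Distill}^\eps(\mathcal N)\eqdef\max\{\log m:{\rm Err}(m)\leq\eps\}$. For an input distribution $\p$, let $\sigma_\p^{XB}\eqdef\sum_xp_x|x\rangle\langle x|\otimes\sigma_x^B$.

Theorem~1 of~\cite{Gour} states that
\begin{equation}\label{old}
{\rm Distill}^\eps(\mathcal N)\geq\sup_\p\mathring D_2^\eps\big(\sigma_\p^{XB}\big\|\sigma_\p^X\otimes\sigma_\p^B\big)\;.
\end{equation}
It is obtained by solving ${\rm Err}(m)\leq1-q_1$ for $m$. Here and below, $q_1$ and $r_m$ are evaluated with $n=m$, $R=B$, $A=X$, $\rho=\sigma_\p^{XB}$ and $\sigma=\sigma_\p^X$.

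Let $m\geq2$, and let $\p$ be any input distribution. Then:
\begin{theorem}\label{code}
\begin{equation}
{\rm Err}(m)\leq1-\max\Big\{r_m\,,\;\tr\big(\sigma_\p^{XB}-\gamma_m\,\sigma_\p^X\otimes\sigma_\p^B\big)_+\Big\}\;.
\end{equation}
The right-hand side is strictly smaller than $1-q_1$ unless all the states $\sigma_x$ with $p_x>0$ coincide.
\end{theorem}

\begin{proof}
In this setting, the state~\eqref{tau} for message $j\in[m]$ is $\sum_{x^m}p_{x_1}\cdots p_{x_m}|x^m\rangle\langle x^m|\otimes\sigma_{x_j}^B$. Dephasing a POVM on $X^m$ does not change its statistics on these states, and produces a decoder on $B$ for each codebook $x^m$. Theorems~\ref{DT} and~\ref{two} thus bound the success probability averaged over codebooks. Some codebook is at least as good as the average.
\end{proof}

Let $\eps\in(0,1)$ and $\delta\in[0,\eps)$, and suppose that $\underline D_s^\eps(\sigma_\p^{XB}\|\sigma_\p^X\otimes\sigma_\p^B)\geq1$. Then:
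\begin{corollary}\label{bit}
\begin{align}
{\rm Distill}^\eps(\mathcal N)&\geq\underline D_s^\eps\big(\sigma_\p^{XB}\big\|\sigma_\p^X\otimes\sigma_\p^B\big)+1\label{new}\\
&\geq D_H^\delta\big(\sigma_\p^{XB}\big\|\sigma_\p^X\otimes\sigma_\p^B\big)+\log(\eps-\delta)+1\;.
\end{align}
\end{corollary}

\begin{proof}
Let $t\eqdef2^{\underline D_s^\eps}\geq2$ and $m\eqdef\lfloor2t\rfloor+1\geq5$. Then $\gamma_m\leq t$, so ${\rm Err}(m)\leq\eps$, while $m>2t$. The second inequality is~\eqref{dh}.
\end{proof}

The corresponding bounds in~\cite{Gour,Cheng} lack the term $+1$.

\noindent\textbf{Remark.} The same gain holds for entanglement-assisted communication over any channel $\mathcal N^{A'\to B}$. Alice and Bob share $m$ copies of a state $\psi^{AA'}$, and Alice sends $A'_j$ to transmit $j$~\cite{AJW}. Bob then holds $\tau_j$ with $\rho^{AB}=\mathcal N(\psi)$ and $\sigma^A=\psi^A$. By Theorem~\ref{DT}, the maximal error is at most $1-\tr(\rho^{AB}-\gamma_m\rho^A\otimes\rho^B)_+$. Hence $\underline D_s^\eps(\rho^{AB}\|\rho^A\otimes\rho^B)+1$ bits can be sent whenever this number is at least $2$.

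\subsection{Optimality of the Constant}\label{opt}

We use a classical channel of the type studied in~\cite{BF}. On input $x\in[k]$, it outputs a uniformly random $\ell$-element subset of $[k]$ containing $x$. Set $\beta\eqdef\ell/k$. For uniform $\p$, the likelihood ratio equals $1/\beta$ on its support, so
\begin{equation}
\tr\big(\sigma_\p^{XB}-\gamma\,\sigma_\p^X\otimes\sigma_\p^B\big)_+=1-\gamma\beta\qquad\text{for }0\leq\gamma\leq1/\beta\;.
\end{equation}

Let $Y$ be a uniformly random $\ell$-subset of $[k]$. A code with $m\leq k$ messages succeeds with probability at most $\frac1{m\beta}\Pr[Y\text{ meets the codebook}]$, and this is largest for distinct codewords. Two given points lie in $Y$ with probability at least $\beta^2(1-1/\ell)$, and three with probability at most $\beta^3$. The third Bonferroni inequality therefore gives
\begin{equation}
{\rm Err}(m)\geq\frac{m-1}{2}\,\beta\,\Big(1-\frac1\ell-\frac{(m-2)\beta}{3}\Big)\;.
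\end{equation}
Letting $\ell\to\infty$ and $\beta\to0$ shows that no constant below $\frac{m-1}{2}$ is valid in Theorem~\ref{code}. The same then holds for Theorem~\ref{DT}, from which that bound follows.

This channel also quantifies the gain over~\eqref{old}. For any $\p$, write $p(Y)\eqdef\sum_{x\in Y}p_x$. By concavity,
\begin{equation}
Q_2\big(\sigma_\p^{XB}\big\|\sigma_\p^{XB}+t\sigma_\p^X\otimes\sigma_\p^B\big)=\frac1\beta\,\mathbb E\left[\frac{p(Y)}{1+t\,p(Y)}\right]\leq\frac1{1+t\beta}\;,
\end{equation}
with equality for uniform $\p$. So~\eqref{old} gives $\log\frac{\eps}{(1-\eps)\beta}$, whereas~\eqref{new} gives $\log\frac{2\eps}{\beta}$ for $\beta\leq\eps/2$. The difference is $1+\log(1-\eps)$ bits.

\section{Conclusions}

Noncommutativity costs nothing in the dependence testing bound: for every $n\neq3$, the classical coefficient $\frac{n-1}{2}$ is valid for quantum states and is optimal. The induced collision divergence is the best guarantee available for general pairwise index-symmetric states, but it can be improved for the product states that arise in coding. Our results concern one-shot constants, and we make no claim to improve the error exponents of~\cite{CL}.

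The following questions are left open:
\begin{itemize}
\item Three positions: the optimal $\gamma_3$ lies in $[1,1.015]$. Is it equal to $1$?
\item A common strengthening: is there one natural bound that implies both Theorem~\ref{DT} and Theorem~\ref{two}?
\item Networks: Lemmas~\ref{decoder} and~\ref{total} hold for arbitrary projections. Do they have analogues for several senders?
\end{itemize}

\appendix

\section{Proof of Lemma~\ref{decoder}}\label{A}

The right-hand side of~\eqref{dec} is affine in $\kappa$, and mixtures of POVMs are POVMs. It therefore suffices to treat $\kappa=0$ and $\kappa=1$. We pass to the Gram operator of the tests, as is customary for the PGM~\cite{HJS,LL}, and reduce~\eqref{dec} to the positivity of an explicit $3\times3$ matrix.

\subsection*{The Decoder}

Define a polynomial $D$ and a kernel $K$ by
\begin{align}
\kappa=0:\qquad D(z)&\eqdef z^2+5z+2\;,&K(z,w)&\eqdef\frac{8(2zw+z+w+4)}{D(z)D(w)}\;,\\
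\kappa=1:\qquad D(z)&\eqdef5z^2+43z+10\;,&K(z,w)&\eqdef\frac{116(5zw+7z+7w+10)}{D(z)D(w)}\;.
\end{align}
The matrices $\left(\begin{smallmatrix}2&1\\1&4\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}5&7\\7&10\end{smallmatrix}\right)$ are positive definite. Hence $K(z,w)=\sum_{k=1}^2u_k(z)u_k(w)$ for some real rational functions $u_1,u_2$ with denominator $D$. In both cases,
\begin{equation}\label{povm}
1-zK(z,z)=\left(\frac{D(0)(z-1)(z-2)}{2D(z)}\right)^2\geq0\;.
\end{equation}
Thus the positive operators $\Lambda_x\eqdef\sum_ku_k(S)T_xu_k(S)$ sum to at most $I$. We prove~\eqref{dec} for these operators. Adding $\frac1n(I-\sum_y\Lambda_y)$ to each of them then gives the POVM.

By~\eqref{povm}, $K(1,1)=1$ and $K(2,2)=\frac12$, so the decoder wastes nothing when one or two commuting tests succeed. Set $g_1(z)\eqdef K(1,z)$, $g_2(z)\eqdef K(2,z)$ and $\theta\eqdef K(1,2)$. Explicitly,
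\begin{align}
\kappa=0:&\qquad g_1=\frac{3z+5}{D}\;,\qquad g_2=\frac{5z+6}{2D}\;,\qquad\theta=\frac{11}{16}\;,\\
\kappa=1:&\qquad g_1=\frac{24z+34}{D}\;,\qquad g_2=\frac{17z+24}{D}\;,\qquad\theta=\frac{41}{58}\;.
\end{align}

\subsection*{Reduction to a Scalar Problem}

Let $V$ be the map from $\bigoplus_y{\rm range}(T_y)$ to the original space that adds up the components. Fix $x$, let $P$ be the projection onto the $x$-th summand, and set $G\eqdef V^\dagger V\geq0$. Then
\begin{equation}
VV^\dagger=S\;,\qquad VPV^\dagger=T_x\;,\qquad PGP=P\;,\qquad V^\dagger h(S)=h(G)V^\dagger
\end{equation}
for every function $h$. Fix a vector $v$, and define
\begin{equation}
\xi\eqdef V^\dagger v\;,\qquad e\eqdef P\xi\;,\qquad\zeta\eqdef V^\dagger T_x^\perp v=\xi-Ge\;.
\end{equation}
Note that $P\zeta=0$, and that
\begin{equation}\label{a1}
\langle v|T_x|v\rangle=\|e\|^2\;,\qquad\langle v|O_x|v\rangle=2\,{\rm Re}\langle e|f(G)|\zeta\rangle\;.
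\end{equation}

Let $G'$ be the compression of $G$ to the range of $P^\perp$. Since $S_x=VP^\perp V^\dagger$, we have $\langle v|\varphi(S_x)|v\rangle=\langle\xi-e|f(G')|\xi-e\rangle$. Define
\begin{equation}
\chi\eqdef\big(G'+\tfrac12\big)^{-1}(\xi-e)\;,\qquad e_2\eqdef\tfrac32PG\chi\;,\qquad e_1\eqdef e-e_2\;.
\end{equation}
Then $\chi$ lies in the range of $P^\perp$, while $e_1$ and $e_2$ lie in the range of $P$. Moreover,
\begin{equation}
\big(G+\tfrac12\big)\chi=\xi-e+PG\chi=\xi-e_1-\tfrac13e_2\;.
\end{equation}
Since $\langle\xi-e|\chi\rangle=\langle\chi|G+\frac12|\chi\rangle$, the form~\eqref{f} of $f$ gives
\begin{equation}\label{a2}
\langle v|\varphi(S_x)|v\rangle=\tfrac18\|\xi-e\|^2+\tfrac98\big\langle\xi-e_1-\tfrac13e_2\big|(2G+1)^{-1}\big|\xi-e_1-\tfrac13e_2\big\rangle\;.
\end{equation}

Finally, $\langle v|\Lambda_x|v\rangle=\sum_k\|Pu_k(G)\xi\|^2$. We apply $\|b\|^2\geq2\,{\rm Re}\langle y|b\rangle-\|y\|^2$ to the $k$-th term with $y=u_k(1)e_1+u_k(2)e_2$, and obtain
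\begin{equation}\label{a3}
\langle v|\Lambda_x|v\rangle\geq2\,{\rm Re}\big(\langle e_1|g_1(G)|\xi\rangle+\langle e_2|g_2(G)|\xi\rangle\big)-\|e_1\|^2-2\theta\,{\rm Re}\langle e_1|e_2\rangle-\tfrac12\|e_2\|^2\;.
\end{equation}

To combine these expressions, treat $\zeta,e_1,e_2$ as commuting symbols, and let a monomial $h(z)\,b\,b'$ stand for ${\rm Re}\langle b|h(G)|b'\rangle$. Put $d\eqdef2z+1$, $e=e_1+e_2$ and $\xi=\zeta+ze$. By~\eqref{a1}, \eqref{a2} and~\eqref{a3}, the number $\langle v|\Lambda_x-T_x-\kappa O_x+\varphi(S_x)|v\rangle$ is at least the value of
\begin{align}
F\eqdef\;&2\xi(g_1e_1+g_2e_2)-e_1^2-2\theta e_1e_2-\tfrac12e_2^2-e^2-2\kappa f\,e\zeta+\tfrac18(\xi-e)^2+\tfrac9{8d}\big(\xi-e_1-\tfrac13e_2\big)^2\nonumber\\
&-2\zeta\Big[\big(1-\tfrac\kappa2\big)e_1+\big(1-\tfrac{7\kappa}{20}\big)e_2\Big]-(z-1)\Big[e_1^2+(2\theta+1)e_1e_2+\tfrac54e_2^2\Big]\;.
\end{align}
The second line has value zero, because $P\zeta=0$ and $P(G-I)P=0$. By the spectral decomposition of $G$, it remains to show that $F$ is a positive semidefinite quadratic form in $(\zeta,e_1,e_2)$ for every real $z\geq0$.

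\subsection*{Positivity}

Index the variables $\zeta,e_1,e_2$ by $0,1,2$. The symmetric matrix of $F$ has entries
\begin{align}
F_{00}&=\frac{z+5}{4d}\;,&F_{11}&=2zg_1-1-z+\frac{(z-1)^2(z+5)}{4d}\;,\nonumber\\
F_{01}&=g_1-1+\frac{(z-1)(z+5+3\kappa)}{4d}\;,&F_{12}&=z\Big[g_1+g_2-\theta-1+\frac{(z-1)(z+8)}{4d}\Big]\;,\\
F_{02}&=g_2-\frac12+\frac{(z-2)(5z+10+9\kappa)}{20d}\;,&F_{22}&=z\Big[2g_2-1+\frac{(z-2)(z+3)}{4d}\Big]\;.\nonumber
\end{align}
Substituting $g_1$, $g_2$ and $\theta$ gives
\begin{equation}
F=\frac{EHE}{4dD}\;,\qquad E\eqdef{\rm diag}(1,\,z-1,\,z-2)\;,
\end{equation}
where $H$ is the following symmetric matrix of polynomials:
\begin{equation}
\begin{array}{c|l|l}
&\quad\kappa=0&\quad\kappa=1\\\hline
H_{00}&\;z^3+10z^2+27z+10\;&\;5z^3+68z^2+225z+50\\
H_{01}&\;z^3+2z^2-z-2&\;5z^3+43z^2+142z-16\\
H_{02}&\;z(z+1)(z+2)&\;z(5z+19)(5z+23)/5\\
H_{11}&\;z^3+2z^2+7z+2&\;5z^3+28z^2+125z+10\\
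H_{12}&\;z(4z^2+6z+5)/4&\;z(145z^2+717z+1214)/29\\
H_{22}&\;z(z+1)^2&\;z(z+1)(5z+23)
\end{array}
\end{equation}
For $\kappa=0$, the second and third leading principal minors are
\begin{align}
H_{00}H_{11}-H_{01}^2&=8z^5+52z^4+144z^3+236z^2+120z+16\;,\\
\det H&=\frac{zD}{16}\big(92z^4+552z^3+995z^2+627z+128\big)\;.
\end{align}
For $\kappa=1$, they are
\begin{align}
H_{00}H_{11}-H_{01}^2&=50z^5+385z^4+3048z^3+11417z^2+13044z+244\;,\\
\det H&=\frac{zD}{21025}\big(1268600z^4+8478120z^3+14445026z^2+3413040z+11799230\big)\;.
\end{align}
All coefficients are positive, as are those of $H_{00}$. By Sylvester's criterion, $H$ is positive definite for $z>0$, and by continuity it is positive semidefinite at $z=0$. Hence $F\geq0$ on $[0,\infty)$, which proves~\eqref{dec}.\hfill$\square$

\section{Proof of Theorem~\ref{two}}\label{B}

The proof combines a variational formula for $Q_2$, of the kind familiar from monotone metrics~\cite{LR}, with a first-order Hoeffding decomposition~\cite{Hoeffding}.

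Let $\mu$ be the measure on $(0,1)$ with density $1/(\pi\sqrt{u(1-u)})$. For $s,t>0$ it satisfies
\begin{equation}
\int\frac{d\mu(u)}{us+(1-u)t}=\frac1{\sqrt{st}}\;.
\end{equation}
Let $\tau$ be a state supported in the support of $\eta\geq0$. For a bounded measurable operator-valued function $Z=Z(u)$, define
\begin{equation}
L(Z)\eqdef\int d\mu\;{\rm Re}\,\tr[\tau Z]\;,\qquad N(Z)\eqdef\int d\mu\;\tr\big[\eta\big(uZZ^\dagger+(1-u)Z^\dagger Z\big)\big]\;.
\end{equation}
In an eigenbasis of $\eta$, the integrand of $N$ is $\sum_{i,j}(u\eta_i+(1-u)\eta_j)|Z_{ij}|^2$. Let $\hat Z$ be the solution of $u\eta\hat Z+(1-u)\hat Z\eta=\tau$ on the support of $\eta$. Then $\int d\mu\,\hat Z=\eta^{-1/2}\tau\eta^{-1/2}$, and
\begin{equation}\label{sq}
N(Z-\hat Z)=N(Z)-2L(Z)+Q_2(\tau\|\eta)\;,\qquad L(\hat Z)=N(\hat Z)=Q_2(\tau\|\eta)\;.
\end{equation}
Since $N\geq0$, rescaling $Z$ gives
\begin{equation}\label{var}
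\frac1{Q_2(\tau\|\eta)}=\min\{N(Z):\;L(Z)=1\}\;.
\end{equation}

Now take $\tau=\tau_1$ and $\eta=\sum_x\tau_x$. If $Z$ is restricted to act on $RA^k$, the minimum in~\eqref{var} is $1/q_k$. Let $Z$ attain it for $k=2$, and write
\begin{equation}
Z=Z_0+Z'\;,\qquad Z_0\eqdef\tr_{A_2}[\sigma^{A_2}Z]\otimes I^{A_2}\;,
\end{equation}
so that $\tr_{A_2}[\sigma^{A_2}Z']=0$. For $y\geq2$, let $Z'_y$ be the copy of $Z'$ acting on $RA_1A_y$.

The state $\tau_1$ has the tensor factor $\sigma$ on $A_y$, so $L(Z'_y)=0$. Hence $L(Z_0)=1$, and $N(Z_0)\geq1/q_1$. Next, let $y\neq y'$. Each $\tau_x$ has the factor $\sigma$ on at least one of $A_y$ and $A_{y'}$. Only one of $Z'_y$ and $Z'_{y'}$ acts on that register, so tracing it out gives zero. Thus all cross terms between $Z'_y$ and $Z'_{y'}$ in $N$ vanish.

Using~\eqref{var} and the permutation invariance of $\eta$,
\begin{align}
\frac1{q_n}\leq N\Big(Z_0+\sum_{y=2}^nZ'_y\Big)&=N(Z_0)+(n-1)\big(N(Z)-N(Z_0)\big)\nonumber\\
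&\leq\frac{n-1}{q_2}-\frac{n-2}{q_1}=\frac1{r_n}\;.
\end{align}
So $1/r_n>0$ and $q_n\geq r_n$. Since $q_2\geq q_1$, we also have $r_n\geq q_1$, with equality only if $q_2=q_1$.

For strictness, let $\rho^{RA}=\sum_bp_b\,\rho_b^R\otimes|b\rangle\langle b|^A$ with all $p_b>0$, let $\sigma^A=\rho^A$, and suppose that $q_2=q_1$. Let $\hat Z=\sum_b\hat Z_b\otimes|b\rangle\langle b|^{A_1}$ be the solution for $k=1$. By~\eqref{sq} applied with $k=2$, the function $\hat Z\otimes I^{A_2}$ also solves the defining equation for $k=2$, for almost every $u$. Subtracting the two equations gives
\begin{equation}
u\,\Delta\hat Z+(1-u)\hat Z\Delta=0\;,\qquad\Delta\eqdef\big(\rho^{RA_2}-\rho^R\otimes\sigma^{A_2}\big)\otimes\sigma^{A_1}\;.
\end{equation}
Take the block $A_1=A_2=b$, trace over $R$, and integrate over $u$. With $\delta_b\eqdef\rho_b-\rho^R$ and $C_b\eqdef\rho_b+(n-1)\rho^R$, the result is
\begin{equation}
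\tr\big[\delta_b\,C_b^{-1/2}\rho_b\,C_b^{-1/2}\big]=0\;.
\end{equation}
Now $n\rho_b=C_b+(n-1)\delta_b$, and $\delta_b$ is traceless and supported in the support of $C_b$. Therefore $\tr[\delta_bC_b^{-1/2}\delta_bC_b^{-1/2}]=0$, which forces $\delta_b=0$. This holds for every $b$, so $\rho^{RA}$ is a product state.\hfill$\square$

\end{document}
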